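\documentclass[12pt]{article}
\usepackage{amssymb, amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\w}{\omega}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\begin{document}
\title{A short proof of the nonexistence of self-similar singularities for the 3D incompressible Euler equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chae proved that a self-similar solution of the 3D incompressible Euler equations is irrotational if its vorticity profile lies in $L^p$ for all small $p>0$. We obtain this theorem, and its general form with matrix dilations, by integrating the material derivative of one compactly supported function. The proof uses no particle trajectories and has no cut-off errors to estimate. The same device applies to the divergence-free transport equation in $\R^n$.
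\end{abstract}

\section{Incompressible Euler equations}

The velocity $v$ and the pressure $\pi$ of an ideal fluid filling $\R^3$ obey
\[
\mathrm{(E)}\quad
\left\{\begin{aligned}
&\frac{\partial v}{\partial t}+(v\cdot\nabla)v=-\nabla\pi,\\
&\dv v=0,
\end{aligned}\right.
\qquad (x,t)\in\R^3\times(0,T).
\]
We write $\w=\curl v$. By a \emph{solution on $[0,T)$} we mean a distributional solution for which $v$ and $\nabla v$ are continuous and $\nabla v$ is bounded on $\R^3\times[0,t]$ for every $t<T$. This includes the class $C([0,T);C^1(\R^3))$ of \cite{cha1}, where the finiteness of $\|\nabla v\|_{L^\infty}$ is part of the hypothesis and is used in the proof. The velocity may grow linearly at infinity.

By the criterion of Beale, Kato and Majda \cite{bkm}, a smooth solution of finite energy can break down only if its vorticity becomes unbounded. Singularities are known to form from $C^{1,\beta}$ data (\cite{elg}, see also \cite{chen,swzz}), and have recently been announced for smooth data (see \cite{abc} and its references). A singularity invariant under one of the scalings of (E) has the form
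\begin{equation}\label{vel}
v(x,t)=\frac{1}{(T_*-t)^{\frac{\alpha}{\alpha+1}}}\,
V\left(\frac{x}{(T_*-t)^{\frac1{\alpha+1}}}\right),\qquad \alpha\neq-1 .
\end{equation}
For such $v$, our regularity assumption says that $V\in C^1$ and $\nabla V\in L^\infty$. The analogous ansatz for the Navier--Stokes equations is due to Leray \cite{ler} and was ruled out in \cite{nec,tsa}. Recent restrictions on $\alpha$ for (E) are in \cite{civ}. Our subject is the following result of Chae.

\begin{theorem}[{\cite[Theorem 1.1]{cha1}}]\label{main}
Let $v$ be a solution of {\rm (E)} of the form \eqref{vel} for $0<t<T_*$. Suppose that for some $p_1>0$ the profile $\Omega=\curl V$ belongs to $L^p(\R^3)$ for all $p\in(0,p_1)$. Then $\Omega=0$, so the vorticity does not blow up.
\end{theorem}

\noindent{\it Remark 1.1.} The conclusion $\Omega=0$ is what nonexistence of blow-up means in \cite{cha1}. One cannot conclude $V=0$, since $v=Ax/(T_*-t)$ solves (E) for every symmetric trace-free matrix $A$.

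\medskip
\noindent{\it Remark 1.2.} We know of two earlier proofs. Both rest on Chae's observation that, as $p\to0$, the integral $\int|\w|^p$ ceases to feel vortex stretching but still feels a change of volume. We use this observation too, and simplify the way to the required estimate.

The proof in \cite{cha1} constructs the particle trajectory map and its inverse, uses that they preserve volume, and solves the equation for $|\w|$ along trajectories. The second proof is due to Chae and Tsai \cite[Theorem 2.1]{ct}, and is written out in full in \cite[Lemma 2.2]{cha2}. It is Eulerian, as is ours, but it concerns $C^2$ profiles and does not give Theorem \ref{gen} below. It tests the profile equation with $\Omega(\delta+|\Omega|^2)^{p/2-1}\sigma_R$, where $\delta$ regularizes the zeros of $\Omega$ and $\sigma_R$ is a cut-off. One then removes $\delta$, estimates the terms containing $\nabla\sigma_R$, and removes $R$. (The related criterion \cite[Theorem 4.1]{cs} invokes Theorem \ref{main} in its last step.)

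Our starting point is that $\w$ and the weight $\sqrt{1+|x|^2}$ satisfy the \emph{same} differential inequality. Subtracting a small multiple of the one from the other therefore disposes of both the zeros of $\w$ and spatial infinity, and leaves no error term. Truncation against a growing barrier is familiar from the Stampacchia and Phragm\'en--Lindel\"of arguments, but we have not seen it used for this problem.

\medskip
As in \cite{cha1}, we deduce Theorem \ref{main} from a statement that allows arbitrary linear changes of scale.

\begin{theorem}[{\cite[Theorem 1.2]{cha1}}]\label{gen}
Let $v$ be a solution of {\rm (E)} on $[0,T)$ whose vorticity is
\begin{equation}\label{rep}
\w(x,t)=\Psi(t)\,\Omega(\Phi(t)x),\qquad 0\le t<T,
\end{equation}
with continuous $\Psi:[0,T)\to(0,\infty)$ and $\Phi:[0,T)\to GL_3(\R)$. Suppose that for some $p_1>0$ we have $\Omega\in L^p(\R^3)$ for all $p\in(0,p_1)$. Then $\Omega=0$ or $\det\Phi$ is constant.
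\end{theorem}

\noindent{\bf Proof.} Fix $t\in(0,T)$ and work on $\R^3\times[0,t]$. Like the earlier proofs, we compute as if $\w$ were $C^1$; the note after the proof removes this assumption.

Put $D=\partial_t+v\cdot\nabla$ and $\rho=\sqrt{1+|x|^2}$. We have $D\w=(\w\cdot\nabla)v$ and $|D\rho|\le|v|$. Since $\nabla v$ is bounded, there is a constant $K$ such that
\begin{equation}\label{same}
|D\w|\le K|\w|,\qquad |D\rho|\le K\rho .
\end{equation}
For $p\in(0,p_1)$ and $\e>0$ let
\[
F=(a-b)_+^2,\qquad\text{where}\quad a=|\w|^{p/2},\quad b=\e\rho^{p/2}.
\]
As $b\ge\e$, the function $F$ vanishes near the zeros of $\w$, so it is $C^1$. As $\w$ is bounded, $F$ also vanishes for $x$ outside some ball $B_R$. Where $F=0$ we have $DF=0$, and where $F>0$ we get from \eqref{same}
\[
|DF|=2(a-b)\,|Da-Db|\le pK(a-b)(a+b)\le pK|\w|^p .
\]
Because $\dv v=0$, the time derivative of $\int F\,dx$ is $\int DF\,dx$. Hence
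\begin{equation}\label{key}
\left|\int_{\R^3}F(x,t)\,dx-\int_{\R^3}F(x,0)\,dx\right|
\le pK\int_0^t\!\!\int_{B_R}|\w|^p\,dx\,ds .
\end{equation}
Enlarge $B_R$ to $\R^3$ and let $\e\searrow0$, so that $F\nearrow|\w|^p$. By \eqref{rep},
\[
\int_{\R^3}|\w(x,s)|^p\,dx=\Psi(s)^pJ(s)\int_{\R^3}|\Omega|^p\,dx,
\qquad J=|\det\Phi|^{-1}.
\]
If $\Omega\ne0$, we may cancel $\int|\Omega|^p$ and are left with
\[
\big|\Psi(t)^pJ(t)-\Psi(0)^pJ(0)\big|\le pK\int_0^t\Psi(s)^pJ(s)\,ds .
\]
Letting $p\searrow0$ gives $J(t)=J(0)$. The continuous function $\det\Phi$ cannot change sign, so it is constant. $\square$

\medskip
\noindent{\it Note added to the proof.} We check \eqref{key} when $\w$ is merely continuous, by the usual commutator argument (cf.\ \cite{dl}). Take $0\le\eta\in C_c^\infty(B_1)$ with $\int\eta=1$, put $\eta_\delta=\delta^{-3}\eta(\cdot/\delta)$, and let $w=\eta_\delta*\w$ be the mollification in $x$. The curl of (E) is $\partial_t\w=\curl(v\times\w)$ in the sense of distributions, so $w$ is $C^1$ in $(x,t)$. Since $\dv w=0$, we have $(c\cdot\nabla)w=-\curl(c\times w)$ for each constant vector $c$. Choosing $c=v(x)$, with time suppressed, gives
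\[
Dw(x)=\int_{\R^3}\nabla\eta_\delta(x-z)\times\big[(v(z)-v(x))\times\w(z)\big]\,dz .
\]
Thus $|Dw(x)|\le M\max_{|z-x|\le\delta}|\w(z)|$, where $M=\|\nabla v\|_{L^\infty}\int|z||\nabla\eta(z)|\,dz$. We take $K\ge2M$.

Now fix $p$ and $\e$, and form $F$ with $w$ in place of $\w$. Where $F>0$ we have $|w|>\e^{2/p}$ and $x\in B_R$, with $R$ independent of $\delta$ because $|w|\le\sup|\w|$. As $\w$ is uniformly continuous on compact sets, for small $\delta$ we have $\max_{|z-x|\le\delta}|\w(z)|\le 2|w(x)|$ at all such points. So $|Dw|\le K|w|$ wherever $F>0$, which is all that we used to derive \eqref{key}. Therefore \eqref{key} holds for $w$. It follows for $\w$ as $\delta\to0$, since $w\to\w$ uniformly on $B_R\times[0,t]$.

\medskip
\noindent{\bf Proof of Theorem \ref{main}.} Put $\gamma=1/(\alpha+1)\ne0$. The vorticity of \eqref{vel} has the form \eqref{rep} with $\Psi(t)=(T_*-t)^{-1}$ and $\Phi(t)=(T_*-t)^{-\gamma}I$. Here $\det\Phi(t)=(T_*-t)^{-3\gamma}$ is not constant, so $\Omega=0$ by Theorem \ref{gen}. $\square$

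\medskip
\noindent{\it Remark 1.3.} For a $C^2$ profile, the setting of \cite{ct,cha2}, the argument for Theorem \ref{main} reduces to one line. The field $W=V+\gamma x$ satisfies $\dv W=3\gamma$ and $(W\cdot\nabla)\Omega=(\Omega\cdot\nabla)V-\Omega$. So \eqref{same} holds for $\Omega$ with $D=W\cdot\nabla$, and $F=(|\Omega|^{p/2}-\e\rho^{p/2})_+^2$ obeys
\[
3|\gamma|\int_{\R^3}F\,dx=\left|\int_{\R^3}W\cdot\nabla F\,dx\right|\le pK\int_{\R^3}|\Omega|^p\,dx .
\]
Letting $\e\searrow0$ shows that $\Omega=0$ as soon as $\Omega\in L^p$ for one $p<3|\gamma|/K$. A criterion with a single exponent was given earlier in \cite[Corollary 1.1]{cha3}.

\section{Divergence-free transport equation}

The same truncation applies to
\[
\mathrm{(TE)}\qquad \frac{\partial\theta}{\partial t}+(v\cdot\nabla)\theta=0,\qquad \dv v=0
\qquad\text{in }\R^n\times[0,T).
\]
We take $\theta\in C^1$ and $v$ with the regularity of Section 1. In this class we recover the result from which \cite{cha1} derives its applications to other fluid models. It is not needed for Section 1.

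\begin{theorem}[{cf.\ \cite[Theorem 2.2]{cha1}}]
Let $\theta(x,t)=\Psi(t)\Theta(\Phi(t)x)$ solve {\rm (TE)}, with continuous $\Psi:[0,T)\to(0,\infty)$ and $\Phi:[0,T)\to GL_n(\R)$. Suppose that $\Theta\in L^{p_1}(\R^n)\cap L^{p_2}(\R^n)$ for some $0<p_1<p_2\le\infty$. Then either $\Theta=0$, or both $\Psi$ and $\det\Phi$ are constant. In particular, $\Theta=0$ if $\Phi(t)=(T-t)^{-\gamma}I$ with $\gamma\neq0$.
\end{theorem}

\noindent{\bf Proof.} Fix $t<T$ and $p\in(p_1,p_2)$, so that $\Theta\in L^p$. Let $D$ and $\rho$ be as before, with $|D\rho|\le K\rho$. The function $\theta_N=N\tanh(\theta/N)$ is bounded and satisfies $D\theta_N=0$, and $|\theta_N|\nearrow|\theta|$ as $N\to\infty$. For $q>0$ the function
\[
F=\big(|\theta_N|^{p/2}-\e\rho^q\big)_+^2
\]
is $C^1$, has compact support, and satisfies $|DF|\le2qK|\theta|^p$. Integrating, and letting $\e\searrow0$ and $N\to\infty$, we find
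\[
\left|\int_{\R^n}|\theta(x,t)|^p\,dx-\int_{\R^n}|\theta(x,0)|^p\,dx\right|
\le2qK\int_0^t\!\!\int_{\R^n}|\theta|^p\,dx\,ds<\infty .
\]
Since $q>0$ is arbitrary, the left side vanishes. If $\Theta\ne0$, this says that $\Psi^p/|\det\Phi|$ is constant in time. Comparing two values of $p$ shows that $\Psi$ is constant, and then so is $\det\Phi$. $\square$

\end{document}
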